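# The correlation-length exponent of the random-bond Potts model in the large-q limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $q\to\infty$ the planar random-bond Potts model is governed by a dominant graph, whose exponents have been conjectured to be exactly $x_m=(3-\sqrt5)/4$ and $\nu=1$. We prove that these values are incompatible. If the critical clusters are fractal, that is, if $x_m>0$, then $\nu$ exceeds the general bound $2/d=1$ by an amount that depends only on $x_m$. For discrete disorder we also prove, with no hypothesis on $x_m$, that the law of the large clusters in a sample of size $L$ is asymptotically unchanged when the reduced temperature varies by $O(1/L)$.

## I. Introduction

Quenched disorder rounds first-order transitions in two dimensions [1], but little is known rigorously about the resulting critical points. The main general constraint is the inequality $\nu\ge 2/d$. It is suggested by the Harris criterion [2] and was proved for a finite-size correlation length by Chayes et al. [3]. The planar random-bond Potts model lies close to this bound. Numerical studies find that the magnetization exponent $x_m$ varies with $q$, while $\nu\approx1$ throughout [4].

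Juhász, Rieger and Iglói [5] reduced the limit $q\to\infty$ to the search for a dominant graph. They estimated $x_m\approx0.17$–$0.19$ from the fractal dimension $d_f=2-x_m$ of its largest cluster, and obtained a scaling collapse with $\nu=1$. An exact algorithm based on supermodularity [6] later gave access to larger samples. These data, and an analogy with the random transverse-field Ising chain, led to the conjecture [7,8] that for every form of disorder
$$x_m=(3-\sqrt5)/4,\qquad \nu=1. \tag{1.1}$$
The supporting estimates are $d_f=1.810(5)$ and $\nu=1$ to within 1% [8]. On the rigorous side, Su and Sun [9] have determined the length at which weak disorder destroys phase coexistence at finite $q>4$.

Here we prove that (1.1) cannot hold, because **$x_m>0$ implies $\nu>1$**. For percolation the strict inequality $\nu>1$ is due to Kesten, and later proofs use an exploration that reads few bonds [10]. We know of no such exploration for the dominant graph, which solves a non-local optimization problem. We use instead the fact that certain circuits screen their interiors exactly. At each scale where they occur, a fixed fraction of the linear response to the couplings is lost. This step is related to spectral estimates for percolation [11].

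Section II introduces the sets of bonds that produce screening. The results are stated and proved in Sec. III and discussed in Sec. IV. An estimate for discrete disorder is proved in the Appendix.

## II. Cluster representation and stable sets

As in [5], a bond $e$ of the square lattice has activity $q^{J_e}$, where $J_e=\frac12+w_e\in[0,1]$ and the $w_e$ are independent. At the self-dual point their law $P$ is symmetric, and we assume that it is not concentrated at $0$. The sample is either a torus of side $L$ or the box $\Lambda_L=[-L,L]^2\cap\mathbb Z^2$ with free or wired boundary. Diameters refer to the maximum norm.

The partition sum is $\sum_U q^{n(U)+J(U)}$. Here $U$ is a set of bonds, $n(U)$ counts its clusters, and $J(U)=\sum_{e\in U}J_e$. Let $\rho(U)$ be the number of sites minus $n(U)$. A *dominant graph* is a maximizer of $\Phi(U)=J(U)-\rho(U)$. This function is supermodular [6]:
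$$\Phi(U\cup U')+\Phi(U\cap U')\ge\Phi(U)+\Phi(U'). \tag{2.1}$$
Hence there are a smallest and a largest dominant graph, and both increase with the couplings. In case of ties we select the smallest, the largest, or a uniformly random one. The last rule is the limit of the random-cluster measure. Unless a rule is specified, our statements hold for all three.

Call a finite set $K$ of bonds *stable* if $\Phi(K)\ge\Phi(U)$ for all $U\subset K$. Call it *strictly stable* if the inequality is strict for $U\ne K$. Both properties depend only on the couplings in $K$ and persist when these increase. On the dual lattice we use the couplings $1-J_e$, which have the same law under $P$. We need three facts.

**(a)** By (2.1), $\Phi(U\cup K)-\Phi(U)\ge\Phi(K)-\Phi(U\cap K)$, and wiring the boundary can only increase the left side. So in any sample containing it, a stable set lies in the largest dominant graph, and a strictly stable set lies in every dominant graph. Unions of (strictly) stable sets are (strictly) stable. With a free boundary, the clusters of any dominant graph are stable, and those of the smallest are strictly stable.

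**(b)** If a circuit bounding a disk is forced to be present, the optimizations inside and outside it are independent. By Euler's formula, the absent bonds inside are dual to a dominant graph of the dual region with free boundary. Their dual clusters are therefore stable.

**(c)** Let $K$ be the set of bonds crossed by a strictly stable dual set. Then no bond of $K$ belongs to a dominant graph of a free box, even if $K$ lies only partly in the box. The same holds on a torus that contains $K$ within a disk.

To see (c), take a large box around $K$, or the torus, and force all bonds outside $K$ to be present. By duality, adding any nonempty subset of $K$ strictly lowers $\Phi$. By (2.1) this remains true when only some of the other bonds are present.

We leave the self-dual point along any family of laws $P_t$ whose Hellinger distance from $P$ satisfies
$$h(P_t,P):=\Big(\int\big(\sqrt{dP_t}-\sqrt{dP}\big)^2\Big)^{1/2}=O(|t|). \tag{2.2}$$
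This includes the family of [5], in which $w=\omega$ with probability $p$, $w=-\omega$ otherwise, and $t=-\omega(p-\frac12)$. It also includes an ordinary change of temperature, when $J$ has a density with a smooth square root supported inside $(0,1)$.

The following quantities are all averaged over the disorder.

- $m(L)$ is the probability, at $t=0$, that the centre of the wired box $\Lambda_L$ is connected to its boundary.
- $[n_\Gamma]$ is the mean number of sites, at $t=0$, in the largest cluster of the largest dominant graph on the torus. Thus $[n_\Gamma]\sim L^{d_f}$ defines $d_f$.
- $C(n)$ is the probability, in any infinite-volume limit, that two sites at distance $n$ along an axis are connected. We put $1/\xi(t)=\liminf_n\,[-n^{-1}\ln C(n)]$.
- $D_L(t,\ell)$ is the total variation distance between the laws, under $P_t$ and $P$, of the collection of all clusters of diameter at least $\ell$. The sample is a free box or a torus, and the clusters are recorded as exact subgraphs.

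## III. Methods and results

**Theorem 1.** *Let $x>0$. Suppose that $m(L)\le L^{-x}$ for all large $L$, or that $[n_\Gamma]\le L^{2-x}$ for all large $L$. Then there is $\kappa>0$, depending only on $x$, such that*
$$\sup_{|t|\le L^{-1+\kappa}}D_L(t,\sqrt L)\longrightarrow0,\qquad \limsup_{t\to0^\pm}\frac{\ln\xi(t)}{\ln(1/|t|)}\ge1+\kappa .$$
*In particular, if $\xi(t)=|t|^{-\nu+o(1)}$, then $\nu\ge1+\kappa$.*

**Theorem 2.** *Suppose that under $P$ the couplings are multiples of $u$, where $1/u$ is an integer, as for the bimodal law with rational $\omega$. Then for every $y>0$ and every sequence $\ell_L\to\infty$,*
$$\sup_{|t|\le y/L}D_L(t,\ell_L)\longrightarrow0 .$$

We use two published tools. The first is the Harris inequality: increasing functions of independent variables are positively correlated. It implies that if the union of $N$ equally likely increasing events has probability at least $p$, then each has probability at least $1-(1-p)^{1/N}$.

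The second is the theorem of Köhler-Schindler and Tassion [12]. For each $b\ge1$ there is an increasing homeomorphism $\psi_b$ of $[0,1]$ with the following property. Take any positively associated bond percolation on $\mathbb Z^2$ that is invariant under the lattice symmetries, and any $n\ge1$. If a $2n\times2bn$ rectangle is crossed the short way with probability $p$, then it is crossed the long way with probability at least $\psi_b(p)$.

Below, $c$ and $C$ are positive constants that may change from line to line. They are absolute unless stated otherwise.

### A. Results at the critical point

For $r=2^j$, let $p_j$ be the probability under $P$ that $\Lambda_{2r}$ contains a connected stable set with diameter in $[r,2r)$. The corresponding dual event has the same probability.

**Lemma 1.** *There are $c_0>0$ and an increasing homeomorphism $\psi$ of $[0,1]$, both independent of $P$, such that $p_j\le1-c_0$ for all $j\ge0$. Moreover, for $j\ge2$ each of the following events has probability at least $\psi(p_j)$:*

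*(i) a strictly stable subset of $\Lambda_{100r}\setminus\Lambda_{3r}$ contains a circuit around $\Lambda_{3r}$;*

*(ii) a strictly stable subset of $\Lambda_{100r}$ crosses $[-3r,3r]\times[-r,r]$ the long way.*

*Proof.* The union of all connected stable sets of diameter less than $2r$ is an invariant, positively associated percolation. On the event defining $p_j$, it crosses one of sixteen $r/2\times4r$ rectangles the short way.

Consider the four rectangles of thickness $r/2$ that line the sides of $\Lambda_{10r}$. By [12] and the Harris inequality, this percolation crosses all four the long way with probability at least $\psi'(p_j)$, for some homeomorphism $\psi'$.

On this event, let $K_1$ be the union of the small stable sets that contain a bond of the top or left crossing. Define $K_2$ in the same way from the bottom and right crossings. Both are connected stable subsets of $\Lambda_{12r}$. Their common sites form two nonempty sets $A$ and $B$, near opposite corners and at distance at least $15r$.

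We claim that the smallest dominant graph $U$ of $K_1\cup K_2$ connects $A$ to $B$. Suppose it does not, and put $U_1=U\cup K_1$ and $W=U_1\cap K_2$. Every bond of $K_1\cap K_2$ has both ends in $A$ or both ends in $B$. So $W$ does not connect $A$ to $B$, whereas $U_1$ does. Thus $U_1$ divides the sites of $K_2$ into fewer classes than $W$ does, and
$$\rho(K_1\cup K_2)-\rho(U_1)\le\rho(K_2)-\rho(W)-1\le J(K_2\setminus W)-1 .$$
The last step uses the stability of $K_2$. Therefore $\Phi(K_1\cup K_2)\ge\Phi(U_1)+1\ge\Phi(U)+1$, a contradiction.

So with probability at least $\psi'(p_j)$, the box $\Lambda_{12r}$ contains a connected *strictly* stable set of diameter at least $15r$. Repeat the first step for the union of all connected strictly stable sets of diameter at most $24r$, using rectangles of size $2r\times24r$. This gives (ii). It also gives a circuit in $\Lambda_{40r}\setminus\Lambda_{38r}$, and hence (i).

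By (a) and (c), event (ii) excludes its rotated dual version. Hence $\psi(p_j)\le\frac12$ for $j\ge2$, which bounds $p_j$ away from $1$. For $j\le1$, all couplings in $\Lambda_4$ are at most $\frac12$ with probability at least $c$. No nonempty subset is then stable, because a subgraph of $\mathbb Z^2$ with $v$ sites has at most $2v-2\sqrt v$ bonds. ∎

**Lemma 2.** *Put $M(L)=\prod_{2^j\le2L}(1-p_j)$. Then $m(L)\ge M(L)$, and $[n_\Gamma]\ge cL^2M(L)$ for large $L$.*

*Proof.* Let $E_j(z)$ be the event that a connected stable dual set with diameter in $[2^j,2^{j+1})$ surrounds the site $z$. It is decreasing and has probability at most $p_j$. By (b), the centre of the wired box is connected to the boundary unless some $E_j(0)$ with $2^j\le2L$ occurs. The Harris inequality gives the first bound.

On the torus, let $U^*$ consist of the duals of the bonds not in $U$. Let $g(U^*)\in\{0,1,2\}$ be the rank of the homology generated by its cycles. Euler's formula gives
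$$\Phi(U)=\Phi^*(U^*)-g(U^*)+\text{const},$$
where $\Phi^*$ is built from the dual couplings.

If $U$ is the largest dominant graph, then $U^*$ is the smallest maximizer of $\Phi^*-g$. Let $W$ be the largest maximizer of $\Phi^*$. By (2.1) and the monotonicity of $g$, the set $U^*\cap W$ also maximizes $\Phi^*-g$. Hence $U^*\subset W$. Since $W$ has the law of a shifted copy of $U$, the periodic extension of $U$ crosses every square with probability at least $\frac12$.

This extension is invariant and positively associated. By [12], it contains a circuit in $\Lambda_{2n}\setminus\Lambda_n$ with probability at least $c$, where $n=\lfloor L/40\rfloor$. By (b), a site $z\in\Lambda_n$ is connected to the outermost such circuit unless some $E_j(z)$ with $2^j\le4n$ occurs. Apply the Harris inequality and sum over $z$. ∎

Under either hypothesis of Theorem 1, these lemmas give $\sum_{2^j\le2L}p_j\ge cx\ln L$ for large $L$. Since $p_j\le1$, it follows that for large $L$
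$$\#\{j:\ 2^j\le L,\ p_j\ge cx\}\ge cx\ln L . \tag{3.1}$$
For Theorem 2 we use the following weaker statement, which is proved in the Appendix.

**Lemma 3.** *Under the assumption of Theorem 2, $\limsup_j p_j>0$.*

### B. Results outside the critical point

**Proposition 4.** *Let $\delta>0$ and $\ell\le L$. Let $N$ be the number of $j$ with $4\le2^j\le\ell/1000$ and $\psi(p_j)\ge\delta$. If $h=h(P_t,P)$ satisfies $h\ell\le c\delta$, then*
$$D_L(t,\ell)\le C\,hL\,e^{-c\delta N}.$$

*Proof.* Let $f$ be the probability, given the couplings, that the collection of clusters of diameter at least $\ell$ has some prescribed property. For a box, we also assign couplings to the bonds outside it; $f$ does not depend on them.

Fix $s\in(0,1)$ and let the couplings have law $P^s=(1-s)P+sP_t$. Write $f=\sum_Sf_S$ for the orthogonal decomposition of Hoeffding and Efron–Stein [13]. The term $f_S$ depends only on the couplings in $S$ and has mean zero in each of them. With $L^2$ norms, set
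$$V(r)=\sum_{S\ne\emptyset,\ \operatorname{diam}S\le r}\|f_S\|^2\le1 .$$

*Screening.* Let $r=2^j$ be one of the $N$ scales, and fix a site $z$. Let $Q$ be the set of bonds of $z+\Lambda_r$, and $A$ the set of bonds of $z+(\Lambda_{101r}\setminus\Lambda_{2r})$. Let $\mathcal E$ be the dual version of event (i), centred next to $z$. It depends only on the couplings in $A$.

There are at most $Cr^2$ such couplings. Their joint laws under $P^s$ and $P$ therefore differ by at most $Crh$ in total variation. Hence $\Pr(\mathcal E)\ge\delta/2$.

On $\mathcal E$, fact (c) shows that the bonds crossed by a dual circuit around $Q$ are absent from every dominant graph, whatever the couplings in $Q$. The optimization then splits into an inner and an outer problem, and so does each of the three selection rules. The inner clusters have diameter less than $\ell$. Thus, on $\mathcal E$, $f$ does not depend on the couplings in $Q$.

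*Loss at one scale.* It follows that
$$\chi=E[f\mid J_{Q\cup A}]-E[f\mid J_A]=\sum_{S\subset Q\cup A,\ S\cap Q\ne\emptyset}f_S$$
vanishes on $\mathcal E$. Write $\chi=\chi_0+\chi_1$, where $\chi_0$ collects the terms with $S\subset Q$. On $\mathcal E$ we have $\chi_1=-\chi_0$, and $\chi_0$ is independent of $\mathcal E$. Hence
$$\|\chi_1\|^2\ge\tfrac\delta2\,\|\chi_0\|^2 .$$

Now sum over $z$. A nonempty set of diameter at most $r$ appears in $\chi_0$ for at least $r^2$ values of $z$. A set that appears in $\chi_1$ has diameter in $(r,202r]$, and it appears for at most $(202r+1)^2$ values of $z$. Therefore
$$V(202r)\ge(1+c\delta)\,V(r). \tag{3.2}$$
At least $N/8$ of our scales can be chosen with successive ratios at least $256$. Iterating (3.2) along them gives
$$\sum_e\|f_{\{e\}}\|^2\le V(1)\le e^{-c\delta N}. \tag{3.3}$$

*Response to the change of law.* We have
$$\frac{d}{ds}Ef=\sum_e\int f_{\{e\}}\,d(P_t-P),\qquad \int\frac{(dP_t-dP)^2}{dP^s}\le\frac{2h^2}{\min(s,1-s)} .$$
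The sample has at most $CL^2$ bonds. The Cauchy–Schwarz inequality and (3.3) therefore bound the derivative by $ChL\,e^{-c\delta N}/\sqrt{\min(s,1-s)}$. Integrate over $s$. ∎

*Proof of Theorem 1.* Take $\delta=\psi(cx)$, with $c$ as in (3.1), and $\ell=\sqrt L$. By (3.1) and Proposition 4, there is $\kappa=\kappa(x)\in(0,\frac14]$ such that
$$D_L(t,\sqrt L)=O(|t|L^{1-2\kappa})\qquad\text{for }|t|\le L^{-1+\kappa}.$$
This proves the first assertion.

For the second, let $r=2^j$ be one of the infinitely many scales with $\psi(p_j)\ge\delta$. Put $L=100r$ and $|t|=L^{-1+\kappa}$. By (ii), at $t=0$ the smallest dominant graph of the free box $\Lambda_L$ crosses $[-3r,3r]\times[-r,r]$ with probability at least $\delta$. This event is determined by the clusters of diameter at least $\sqrt L$. For large $r$, its probability under $P_t$ is therefore at least $\delta/2$.

Let $U_\infty$ be the union of all strictly stable sets. It contains the graph just considered, and by (a) its connection probabilities bound $C(n)$ from below. Place $n$ horizontal $6r\times2r$ rectangles at spacing $4r$, and join neighbours by vertical ones. By the Harris inequality, $U_\infty$ crosses this whole chain with probability at least $(\delta/2)^{2n}$.

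Some pair of sites at the two ends is then connected with probability at least $(2r+1)^{-2}(\delta/2)^{2n}$. Reflect in the right end of the chain and use the Harris inequality again:
$$C(8rn+4r)\ge(2r+1)^{-4}(\delta/2)^{4n}.$$
Letting $n\to\infty$ gives $\xi(t)\ge2r/\ln(2/\delta)$. This is a constant multiple of $|t|^{-1/(1-\kappa)}$. ∎

*Proof of Theorem 2.* By Lemma 3 there is $\delta>0$ with $\psi(p_j)\ge\delta$ for infinitely many $j$. Given $N$, fix $\ell$ so that $N$ such scales lie between $4$ and $\ell/1000$. For large $L$ and $|t|\le y/L$, Proposition 4 gives
$$D_L(t,\ell_L)\le D_L(t,\ell)\le C'y\,e^{-c\delta N},$$
where $C'$ depends only on the family $P_t$. Since $N$ is arbitrary, the theorem follows. ∎

## IV. Discussion

Theorem 1 shows that at least one of the two values in (1.1) is wrong, and that the estimates $x_m\approx0.18$ and $\nu=1$ of [5] cannot both be asymptotically exact. The numerical evidence for $d_f<2$ is strong, so it is presumably $\nu=1$ that fails. Our $\kappa$ is not explicit and may be very small. There is thus no conflict with the accuracy quoted in [8].

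Theorem 2 applies without further hypothesis to every value of $\omega$ simulated in [5]. If $n_\Gamma/L^{d_f}$ has a limiting law at $t=0$ for some $d_f>0$, then it has the same limiting law at $t=y/L$ for every $y$. So $Lt$ is not the scaling variable.

The results have three limitations.

- We have not proved that $x_m>0$. The inequality $\nu>1$ rests on that hypothesis, although the refutation of (1.1) does not.
- Condition (2.2) does not cover moving the atoms of a discrete law, or the edges of a uniform one.
- Exact screening is special to $q=\infty$. Theorem 1 is not expected to hold for all finite $q$, since at $q=2$ one expects $x_m=1/8$ and $\nu=1$ up to logarithms.

## Appendix: Large stable sets for discrete disorder

We prove Lemma 3 by contradiction, so suppose that $p_j\to0$. As in [1,14], we compare a bulk gain with a boundary cost. Stable sets reduce both, and we show that they reduce the cost at least as fast as the gain. The detours in Step 2 adapt the triangle construction of Ding and Wirth [15].

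Let $\delta_0$ be a sufficiently small absolute constant. Choose $a=2^{j_0}\ge4$ so large that two conditions hold:

- $p_j\le\delta_0$ for all $j\ge j_0$;
- a square of side $4a$ is stable when all its couplings take the largest value $J_{\max}>\frac12$.

The second condition can be met. In a square with $v^2$ sites, the bond count quoted in Lemma 1 gives $\rho(U)\ge|U|(v+1)/2v$, with equality for the full square. So the square is stable once $J_{\max}\ge(v+1)/2v$.

Put $R=2^n$ and $S_n=\sum_{j_0\le j<n}p_j^{3/4}$. An *object* is a connected stable set of the lattice or of its dual.

**Step 1: Many cells avoid all large objects.** Tile the plane by cells of side $8a$. For a cell $b$, let $c_j(b)$ be the indicator that no object with diameter in $[a,2^j)$ meets $b$, and put $f_j=Ec_j(b)$. For $j\ge j_0+3$, let $Z_j$ be the average of $c_j$ over a square of side $2^j$.

The copies of $Z_j$ in a grid of such squares have bounded dependence range. So the average $Z_{j,i}$ of $c_j$ over a square of side $2^{j+i}$ satisfies
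$$\|Z_{j,i}-f_j\|_4\le C_12^{-i}\|Z_j\|_4 . \tag{A1}$$
An object with diameter in $[2^j,2^{j+1})$ meets a square of side $2^j$ with probability at most $Cp_j$. Hölder's inequality then gives
$$f_{j+1}\ge f_j-C_2\,p_j^{3/4}\|Z_j\|_4 . \tag{A2}$$

We claim that $\|Z_j\|_4\le3f_j$. Fix $i$ with $3C_12^{-i}\le1$. For $j\le j_0+3+i$ the claim holds because $f_j\ge\frac12$ when $\delta_0$ is small. For larger $j$ we use induction. Since $c_j\le c_{j-i}$, (A1) gives $\|Z_j\|_4\le2f_{j-i}$. Applying (A2) at the $i$ preceding scales gives $2f_{j-i}\le3f_j$. This proves the claim, and (A2) now yields
$$f_n\ge\tfrac12e^{-C_3S_n}. \tag{A3}$$

Call a cell *clean* if it meets no object with diameter in $[a,16R)$. With probability tending to $1$, at least a fraction $f_n/2$ of the cells in $\Lambda_R$ are clean. Indeed, fix $i$. By (A1), the average of $c_{n-i}$ over $\Lambda_R$ is at least $f_n/2$, except with probability $C16^{-i}$. Since $p_j\to0$, the probability that an object with diameter in $[2^{n-i},16R)$ meets $\Lambda_R$ tends to zero. Let $n\to\infty$ and then $i\to\infty$.

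**Step 2: A cheap circuit.** We construct a random circuit $\mathcal C$ in $\Lambda_{3R}\setminus\Lambda_R$ around $\Lambda_R$. Let $X$ be the number of its bonds that lie in no stable subset of $\Lambda_{4R}$. We show that
$$EX\le CRe^{-C_3S_n}. \tag{A4}$$

*Choice of scales.* To each $j\in[j_0,n)$ with $p_j>0$, attach the interval centred at $j$ with radius $2\log_2(1/p_j)$. Discard those not contained in $[j_0,n-10]$; they contribute at most $C$ to $S_n$. From the rest, choose disjoint intervals greedily, in decreasing order of $p_j$.

Each remaining $j$ satisfies $p_j\le\min(p_{j'},2^{-|j-j'|/4})$ for some chosen $j'$. Let $r_1<\dots<r_m$ be the chosen values of $2^j$, and let $\pi_k$ be the corresponding values of $p_j$. Then
$$S_n\le C+C\sum_k\pi_k^{3/4}\ln(1/\pi_k). \tag{A5}$$
Put $\lambda_0=4$ and $\lambda_k=r_k\pi_k^{-2/3}$. The choice of intervals gives $\lambda_{k-1}\le r_k\pi_k^2$ and $\lambda_m\le R/1000$.

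*Costs of segments.* Let $\Omega_k$ be the union of the connected stable sets of diameter less than $2r_k$, with $\Omega_0=\emptyset$. Let $\sigma$ be a straight segment of Euclidean length $|\sigma|\in[\lambda_k,2\lambda_k]$. Consider lattice paths that join the sites nearest its ends and stay within distance $\lambda_k$ of it. Let $T_k(\sigma)$ be the least number of bonds outside $\Omega_k$ on such a path. We prove by induction that
$$ET_k\le\mu_k|\sigma|,\qquad \|T_k\|_2\le4\mu_k|\sigma|,\qquad \mu_k=2\prod_{i\le k}\big(1-c\pi_i^{2/3}\big). \tag{A6}$$
The case $k=0$ is clear.

For a longer segment, define its level-$k$ cost by cutting it into equal admissible pieces and adding their values of $T_k$. The pieces have bounded dependence range. So (A6) implies that this cost has mean at most $\mu_k|\sigma|$ and variance at most $C\mu_k^2\lambda_k|\sigma|$.

*Induction step.* Write $r,\pi,\lambda$ for $r_k,\pi_k,\lambda_k$, and put $\theta=1/100$. Consider the rectangle of half-width $\theta\sqrt{\lambda r}$ along the middle third of $\sigma$. It contains at least $c/\pi$ disjoint translates of $\Lambda_{2r}$.

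By symmetry under quarter turns, each translate contains, with probability at least $\pi/2$, a connected stable set of diameter less than $2r$ that extends at least $r/\sqrt2$ along $\sigma$. The translates are independent, so such a set exists with probability at least $c$.

If it exists, round its two extreme sites in the direction of $\sigma$ to the grid $\theta r\mathbb Z^2$. Form a *route* of ten segments. Two of them join the ends of $\sigma$ to the corresponding grid points. The other eight form squares of side $2\theta r$ centred at those points. The total length is at most
$$|\sigma|-r/\sqrt2+3\theta^2r+\sqrt2\,\theta r+16\theta r\le|\sigma|-r/2 .$$

Replace each segment by optimal paths of level $k-1$. These stay within $\lambda_{k-1}\le\theta r/10$ of the route. Each square thus becomes a closed path that meets both the stable set and the path arriving from the end of $\sigma$. Hence $T_k(\sigma)$ is at most the level-$(k-1)$ cost of the route. If no such stable set exists, use $\sigma$ itself as the route.

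There are at most $C/\pi$ possible routes. Let $Y$ be the largest deviation of any of their costs from its mean. Then
$$EY^2\le(C/\pi)\,\mu_{k-1}^2\lambda_{k-1}\lambda\le C\mu_{k-1}^2r^2\pi^{1/3}.$$
Also,
$$T_k\le\mu_{k-1}\Big(|\sigma|-\tfrac r2\,\mathbf 1_{\{\text{the set exists}\}}\Big)+Y .$$
Since $r/|\sigma|\ge\pi^{2/3}/2$, this proves (A6) when $\delta_0$ is small.

Apply the level-$m$ paths to the four sides of $\Lambda_{2R}$ and extract a circuit. This gives $EX\le C\mu_mR$. For small $\delta_0$, the quantity $\pi^{3/4}\ln(1/\pi)$ is an arbitrarily small multiple of $\pi^{2/3}$. So (A5) gives $\mu_m\le Ce^{-C_3S_n}$, which proves (A4).

**Step 3: Bulk against boundary.** Work in the free box $\Lambda_{4R}$, and let $O$ be its boundary circuit. Put
$$F(A)=\max_{U\supset A}\Phi(U),\qquad G(A)=F(A)-F(A\cup O).$$
Thus $G(A)$ is the cost of wiring the boundary when $A$ is already forced. By (2.1), $G$ is nonincreasing in $A$. It does not depend on the couplings in $A$.

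In each of the $K^2$ cells of $\Lambda_R$, where $K=R/4a$, let $Q_b$ be the central square of side $4a$. To *activate* $b$ is to set all couplings in $Q_b$ to $J_{\max}$. This makes $Q_b$ stable, so it lowers $G(\emptyset)$ by $G(\emptyset)-G(Q_b)\ge0$.

Suppose that $b$ is clean. By (b), a dominant graph with $O$ forced crosses $Q_b$ along some path $\gamma$, since otherwise a large dual object would meet $b$. By (a), $\gamma$ lies in no dominant graph of the free box. Activation therefore lowers $G(\emptyset)$ by at least
$$G(\emptyset)-G(\gamma)=F(\emptyset)-F(\gamma)\ge u .$$
Here we used that all values of $F$ are multiples of $u$.

Activate the cells independently at rate one, up to time $A_0/K$. Let $\pi_0>0$ be the probability that all couplings in $Q_b$ equal $J_{\max}$. At any time in this interval, the law of the couplings has a density with respect to the original law, with second moment at most $e^{A_0^2/\pi_0}$.

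By Step 1, the clean fraction at each such time is therefore at least $f_n/2$ with probability tending to $1$, uniformly in the time. Clean cells have not yet been activated. So for large $n$ the mean decrease of $G(\emptyset)$ is at least $uA_0Kf_n/4$.

On the other hand, take the circuit $\mathcal C$ of Step 2 for the initial couplings. By (b), $G(\mathcal C)$ does not depend on the couplings inside $\mathcal C$. Hence $G(\emptyset)$ never falls below the initial value of $G(\mathcal C)$, which is at least $F(\mathcal C)-F(O)$.

The total decrease is thus at most $F(\emptyset)-F(\mathcal C)$. This is at most $X$, because adding a bond to the largest dominant graph lowers $\Phi$ by at most $1$. By (A3) and (A4), the mean decrease is at most $CaKf_n$. For $A_0>4Ca/u$ the two bounds contradict each other, and Lemma 3 follows. ∎

## References

[1] M. Aizenman and J. Wehr, Phys. Rev. Lett. **62**, 2503 (1989).

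[2] A. B. Harris, J. Phys. C **7**, 1671 (1974).

[3] J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[4] J. L. Cardy and J. L. Jacobsen, Phys. Rev. Lett. **79**, 4063 (1997); T. Olson and A. P. Young, Phys. Rev. B **60**, 3428 (1999).

[5] R. Juhász, H. Rieger and F. Iglói, Phys. Rev. E **64**, 056122 (2001).

[6] J.-Ch. Anglès d'Auriac, F. Iglói, M. Preissmann and A. Sebő, J. Phys. A **35**, 6973 (2002).

[7] J.-Ch. Anglès d'Auriac and F. Iglói, Phys. Rev. Lett. **90**, 190601 (2003).

[8] M. T. Mercaldo, J.-Ch. Anglès d'Auriac and F. Iglói, Phys. Rev. E **69**, 056112 (2004).

[9] Z.-Y. Su and X. Sun, arXiv:2612.07742.

[10] H. Kesten, Commun. Math. Phys. **109**, 109 (1987); O. Schramm and J. E. Steif, Ann. Math. **171**, 619 (2010); J. van den Berg and P. Nolin, arXiv:2008.01606.

[11] C. Garban, G. Pete and O. Schramm, Acta Math. **205**, 19 (2010); O. Schramm and S. Smirnov, Ann. Probab. **39**, 1768 (2011).

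[12] L. Köhler-Schindler and V. Tassion, Duke Math. J. **172**, 809 (2023), Theorem 1.

[13] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981).

[14] M. Aizenman and R. Peled, Commun. Math. Phys. **372**, 865 (2019).

[15] J. Ding and M. Wirth, Duke Math. J. **172**, 1781 (2023).
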